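\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\IND}[1]{\mathbf{1}_{[#1]}}

\title{Shortest paths in uniform random recursive dags:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract.}
Let $S_n$ be the distance from node $n$ to the root in a uniform random recursive $k$-dag, $k\ge2$. Devroye and Janson proved that $S_n/\log n$ and $\max_{j\le n}S_j/\log n$ converge in probability to the same explicit constant. We give a short proof, in which the distribution of the depths is compared with rescaled copies of one stretched exponential function. It needs no branching random walk and no control of intersecting paths. For the maximum, it yields almost sure convergence.

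\medskip\noindent{\sc Keywords and phrases.}
Random recursive dag. Random circuit. Shortest path. Power of choice. Subsolution.

\medskip\noindent{\sc Mathematics Subject Classifications:} 60C05, 05C80, 60F15.

\section*{1. Introduction.}

Fix an integer $k\ge2$, and grow a directed graph on the nodes $0,1,2,\ldots$ by letting every node $n\ge1$ draw $k$ parents, independently and uniformly, from $\{0,\ldots,n-1\}$. Edges point from a node to its parents, and node $0$ is the root. The result is the uniform random recursive $k$-dag, which has been studied as a model of a random circuit (Tsukiji and Xhafa, 1996).

The \emph{depth} $S_n$ of node $n$ is the number of edges in a shortest directed path from $n$ to the root. Thus $S_0=0$ and
\[
S_n=1+\min\{S_j : j \text{ is a parent of } n\}.
\]
In particular, $S_n\le n$. The function
\[
\varphi(x)=\left(\frac{ke}{x}\right)^x e^{-1}
\]
increases strictly from $1/e$ to $k$ on $(0,1]$, as its logarithm has derivative $\log(k/x)$. Let $\sigma\in(0,1)$ be the point at which $\varphi(\sigma)=1$. For $k=2$, $\sigma=0.3733\ldots$.

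\begin{theorem}
For every $k\ge2$, as $n\to\infty$,
\[
\frac{S_n}{\log n}\to\sigma \ \text{ in probability},
\qquad
\frac{\max_{1\le j\le n}S_j}{\log n}\to\sigma \ \text{ almost surely}.
\]
\end{theorem}

With both limits taken in probability, this is the main result (Theorem 2) of Devroye and Janson (2011). The first limit does not hold almost surely: the events $[S_n=1]$ are independent and have probability at least $1/n$, so infinitely many of them occur.

\medskip\noindent{\sc The original proof.}
The lower bound is a first moment estimate, and the difficulty lies in the upper bound. Devroye and Janson build a short path from node $n$ by repeatedly inspecting a fixed large number of generations of ancestors. Its length is found from the limit theorem for the extreme position of a branching random walk, together with renewal theory. To reach the maximum, they obtain a rate of convergence from Rosenthal's inequality, split the nodes into dyadic blocks, and estimate the collisions in ancestor trees whose height is of order $\log\log n$. We are not aware of another rigorous proof.

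\medskip\noindent{\sc The present proof.}
We keep their plan of treating most nodes first and all nodes afterwards, but we never construct a short path. Instead, we follow the proportion of nodes of depth at most $d$,
\[
u_d(n)=\frac1n\sum_{j=0}^{n-1}\IND{S_j\le d},\qquad d\ge0,\ n\ge1 .
\]
Let $\cF_n$ be generated by the choices of the nodes before $n$. Node $n$ has depth more than $d+1$ exactly when all its parents have depth more than $d$, so
\begin{equation}\label{eq:step}
\PP\{S_n\le d+1\mid\cF_n\}=f(u_d(n)),\qquad\text{where } f(v)=1-(1-v)^k .
\end{equation}
Hence $u_{d+1}$ is close to the running average of $f(u_d)$. An induction on $d$ turns this into a lower bound for $u_d$, and a second induction takes care of the maximum. A deterministic version of this recursion was analyzed heuristically by D'Souza, Krapivsky and Moore (2007); see Section 4.

Besides Markov's inequality and the Borel--Cantelli lemma, we use only the inequality of Hoeffding (1963) and Azuma (1967): if $Y$ is a sum of at most $n$ martingale differences, each bounded by $1$ in absolute value, then $\PP\{Y\le-t\}\le e^{-t^2/(2n)}$ for $t>0$.

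\section*{2. The depth of node $n$.}

The first limit in Theorem 1 amounts to the two statements
\begin{align}
\PP\{S_n\le x\log n\}&\to0 &&\text{for } 0<x<\sigma, \label{eq:low}\\
\PP\{S_n>\lceil c\log n\rceil+1\}&\to0 &&\text{for } c>\sigma. \label{eq:up}
\end{align}
Since $\varphi(x)<1$ for $x<\sigma$, the next lemma gives \eqref{eq:low}.

\begin{lemma}
For $0<x<1$ and $n\ge1$, we have $\PP\{S_n\le x\log n\}\le e\,\varphi(x)^{\log n}$.
\end{lemma}

\begin{proof}
A possible path from $n$ to $0$ is specified by its set $J\subseteq\{1,\ldots,n-1\}$ of intermediate nodes. It has $|J|+1$ edges, and is present with probability at most $(k/n)\prod_{j\in J}(k/j)$. Summing over $J$,
\[
\EE\left\{(x/k)^{S_n}\right\}\le\sum_J\frac xn\prod_{j\in J}\frac xj
=\frac xn\prod_{j=1}^{n-1}\left(1+\frac xj\right)\le e\,n^{x-1}.
\]
By Markov's inequality, the probability in question is at most $e\,n^{x-1}(k/x)^{x\log n}$, which is the stated bound.
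\end{proof}

For \eqref{eq:up}, we look for a function $g$ which is stretched by a factor of nearly $e^{1/\sigma}$ when we apply $f$ and take running averages. To motivate the choice, replace $f(v)$ by its linearization $kv$. The operation then multiplies a power $x^{-s}$, $0<s<1$, by $k/(1-s)$, and so stretches it by $(k/(1-s))^{1/s}$. The least of these factors is $e^{1/\sigma}$. We therefore take a function that behaves locally like $x^{-s}$, with an exponent $s=x^\alpha$ that varies slowly.

\begin{lemma}
Let $1<a<e^{1/\sigma}$ and $0<p<1$. There are $\alpha,\eta>0$ such that the function $g(x)=p\exp(-x^\alpha/\alpha)$ satisfies
\begin{equation}\label{eq:sub}
\frac1x\int_0^x f(g(ay))\,dy\ \ge\ g(x)+\eta,\qquad 0<x\le2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $(xg(x))'=(1-x^\alpha)g(x)$. It is thus enough to find $\alpha$ with
\begin{equation}\label{eq:point}
f(g(ax))>(1-x^\alpha)g(x)\qquad\text{for all } x\ge0,
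\end{equation}
for then we let $\eta$ be the least difference between the two sides on $[0,2]$, and integrate.

Choose $b\in(\sigma,1)$ with $\log a<1/b$. The inequality $y\le e^{y-1}$, at $y=(1-s)/b$, gives
\begin{equation}\label{eq:sigma}
(1-s)e^{s/b}\le b\,e^{1/b-1}=k\,\varphi(b)^{-1/b}<k .
\end{equation}
As $f$ is a polynomial with $f(0)=0$ and $f'(0)=k$, the function
\[
h(v,s)=\frac{f(ve^{-s/b})}{v}-(1-s)
\]
extends continuously to the rectangle $[0,p]\times[0,1]$. It is positive on two of the sides:
\[
h(0,s)=ke^{-s/b}-(1-s)>0,\qquad h(v,0)\ge1-v>0,
\]
by \eqref{eq:sigma} and by $f(v)\ge2v-v^2$, respectively. By compactness, there is $\delta>0$ such that $h>0$ at all points of the rectangle with $\min(v,s)\le\delta$.

Take $\alpha$ so small that $e^{-\delta/\alpha}\le\delta$ and $a^\alpha\le1+\alpha/b$; the latter is possible because $\log a<1/b$. For $x>1$, the right side of \eqref{eq:point} is negative. For $0\le x\le1$, put $s=x^\alpha$ and $v=g(x)=pe^{-s/\alpha}$. The first condition on $\alpha$ gives $\min(v,s)\le\delta$, so $h(v,s)>0$. The second gives $g(ax)\ge ve^{-s/b}$. Therefore $f(g(ax))\ge f(ve^{-s/b})>(1-s)v$, which is \eqref{eq:point}.
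\end{proof}

Note that $g$ is decreasing with $g(0)=p$, and that $xg(x)$ is decreasing for $x\ge1$.

\begin{lemma}
For every $c>\sigma$, almost surely, $\min_{1\le j\le n}u_{\lceil c\log n\rceil}(j)\to1$.
\end{lemma}

\begin{proof}
Fix $p\in(0,1)$ and $a\in(e^{1/c},e^{1/\sigma})$, and take $g$ and $\eta$ from Lemma 2. By \eqref{eq:step},
\[
Y_d(n)=\sum_{j=1}^{n-1}\left(\IND{S_j\le d+1}-f(u_d(j))\right)
\]
is a sum of martingale differences bounded by $1$. It vanishes for $d\ge n$, because $S_j\le j$. The Hoeffding--Azuma inequality thus gives
\[
\sum_{n\ge1}\sum_{d\ge0}\PP\{Y_d(n)\le-\eta n\}\le\sum_{n\ge1}n\,e^{-\eta^2n/2}<\infty .
\]
Almost surely, only finitely many of these events occur. So there is a finite random integer $m\ge0$ such that
\begin{equation}\label{eq:rec}
u_{d+1}(n)+\eta\ \ge\ \frac1n\left(1+\sum_{j=1}^{n-1}f(u_d(j))\right)
\qquad\text{for all } d\ge m,\ n\ge1,
\end{equation}
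where the term $1$ counts the root.

The rest of the argument is deterministic. We show by induction on $d\ge0$ that
\begin{equation}\label{eq:comp}
u_{m+d}(n)\ge g(n/a^d)\qquad\text{for all } n\ge1 .
\end{equation}
For $d=0$, we have $nu_m(n)\ge1\ge g(1)\ge ng(n)$. Assume \eqref{eq:comp} for $d$, and put $L=a^{d+1}$. If $n\le2L$, then
\[
u_{m+d+1}(n)+\eta\ \ge\ \frac1n\sum_{j=0}^{n-1}f(g(aj/L))
\ \ge\ \frac Ln\int_0^{n/L}f(g(ay))\,dy\ \ge\ g(n/L)+\eta .
\]
Here the first step uses \eqref{eq:rec} and the induction hypothesis, the second holds because $f\circ g$ is decreasing, and the third is \eqref{eq:sub}. This settles $n\le 2L$, and in particular $n=\lceil L\rceil$. From $\lceil L\rceil$ onwards, the count $nu_{m+d+1}(n)$ is nondecreasing in $n$, while $ng(n/L)$ is decreasing. The inequality therefore persists for all larger $n$, and \eqref{eq:comp} is proved.

Finally, let $D=\lceil c\log n\rceil$. Since $a>e^{1/c}$, we have $n/a^D\to0$. Once $D\ge m$, \eqref{eq:comp} yields
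\[
\min_{1\le j\le n}u_D(j)\ge g(n/a^{D-m})\to p .
\]
Now let $p$ tend to $1$ along a sequence.
\end{proof}

By \eqref{eq:step}, the probability in \eqref{eq:up} equals $\EE\{(1-u_{\lceil c\log n\rceil}(n))^k\}$. This tends to zero by Lemma 3 and bounded convergence, which proves the first limit in Theorem 1.

\section*{3. The depth of the deepest node.}

Beyond a depth that covers most nodes, each further level costs a small factor in probability. To state this, fix $\theta\in(0,1)$, and let $G_n(d)$ be the event that $u_d(j)\ge1-\theta$ for all $1\le j\le n$.

\begin{lemma}
For all integers $d,r\ge0$ and $n\ge1$, we have $\PP\{S_n>d+r,\ G_n(d)\}\le\theta^r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The events $G_n=G_n(d)$ decrease with $n$, and $G_n\in\cF_n$. On $G_n$ we have $1-u_{d+r}(n)\le1-u_d(n)\le\theta$. By \eqref{eq:step} and $k\ge2$,
\begin{align*}
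\PP\{S_n>d+r+1,\ G_n\}
&=\EE\left\{(1-u_{d+r}(n))^k\,\mathbf 1_{G_n}\right\}\\
&\le\theta\,\EE\left\{(1-u_{d+r}(n))\,\mathbf 1_{G_n}\right\}\\
&\le\frac\theta n\sum_{j=1}^{n-1}\PP\{S_j>d+r,\ G_j\}\ \le\ \theta^{r+1}. \qedhere
\end{align*}
\end{proof}

Write $M_n=\max_{1\le j\le n}S_j$. Given $\epsilon>0$, take
\[
\theta=e^{-3/\epsilon},\qquad d_n=\lceil(\sigma+\epsilon)\log n\rceil,\qquad r_n=\lceil\epsilon\log n\rceil .
\]
Since $G_n(d_n)\subseteq G_j(d_n)$ for $j\le n$, Lemma 4 and a union bound give
\[
\PP\{M_n>d_n+r_n,\ G_n(d_n)\}\le n\theta^{r_n}\le n^{-2}.
\]
Almost surely, only finitely many of these events occur, while by Lemma 3, $G_n(d_n)$ holds for all large $n$. Hence $\limsup M_n/\log n\le\sigma+2\epsilon$ almost surely.

In the other direction, fix $0<x<\sigma$. The bound of Lemma 1 is summable along $n=2^i$, so almost surely $M_{2^i}\ge S_{2^i}>x\log 2^i$ for all large $i$. As $M_n$ is nondecreasing, $\liminf M_n/\log n\ge x$. Letting $\epsilon\downarrow0$ and $x\uparrow\sigma$ completes the proof of Theorem 1. \hfill$\square$

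\section*{4. Bibliographic remarks and a variant.}

If every node keeps only an edge to a parent of least depth, one obtains the ``smallest depth'' tree of D'Souza, Krapivsky and Moore (2007), in which node $n$ has depth $S_n$. Neglecting fluctuations, they derived the differential equation that corresponds to \eqref{eq:rec}. They then predicted the constant $\sigma$, for both the typical and the maximal depth, from a selection principle for traveling waves, which they note is not rigorously established for their equation. The point of view taken here is theirs, and Lemmas 2 and 3 replace these two heuristic steps by proofs. Burghart (2026) also works forward in time, with a transition rule of the form \eqref{eq:step}, to count the nodes from which a given node can be reached.

Bounding the speed of a front by a subsolution is a classical method; see Aronson and Weinberger (1978) and Weinberger (1982). For the height of binary search trees, Drmota (2001) compared the iterates of an integral recursion with rescaled copies of a single function. The passage from \eqref{eq:step} to \eqref{eq:rec} is the usual martingale step in the differential equation method (Wormald, 1995), and Lemma 4 is a simple relative of the layered induction of Azar, Broder, Karlin and Upfal (1999). What we add is the explicit subsolution of Lemma 2, and the observation that the comparison is needed only for $n\le2L$. There, a fixed margin $\eta$ absorbs the random errors at all depths $d\ge m$ at once.

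Other distances in these dags have been treated by different means. Broutin and Fawzi (2012) adapted the method of Devroye and Janson to longest paths. Devroye, Fawzi and Fraiman (2012) studied greedy paths, and obtained the height of the uniform random recursive tree without branching processes.

Devroye and Janson remark that their results also hold when parents are drawn without replacement. Our proof covers this variant, in which node $n$ takes a uniform set of $\min(k,n)$ earlier nodes as parents. A given edge out of $j$ still has probability at most $k/j$, so Lemma 1 is unchanged. The equality in \eqref{eq:step} becomes ``$\ge$'', which is the direction needed in Lemma 4 and for \eqref{eq:up}. It also suffices for \eqref{eq:rec}, once the terms of $Y_d(n)$ are centered at their true conditional means.

\section*{5. References.}

\begingroup
\parindent=0pt \parskip=4pt \small

D.~G.~Aronson and H.~F.~Weinberger, 1978, ``Multidimensional nonlinear diffusion arising in population genetics,'' \textsl{Advances in Mathematics}, vol.~30, pp.~33--76.

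Y.~Azar, A.~Z.~Broder, A.~R.~Karlin, and E.~Upfal, 1999, ``Balanced allocations,'' \textsl{SIAM Journal on Computing}, vol.~29, pp.~180--200.

K.~Azuma, 1967, ``Weighted sums of certain dependent random variables,'' \textsl{T\^ohoku Mathematical Journal}, vol.~19, pp.~357--367.

N.~Broutin and O.~Fawzi, 2012, ``Longest path distance in random circuits,'' \textsl{Combinatorics, Probability and Computing}, vol.~21, pp.~856--881. arXiv:1101.5547.

F.~Burghart, 2026, ``Ancestries in random $d$-DAGs,'' arXiv:2606.30475.

L.~Devroye, O.~Fawzi, and N.~Fraiman, 2012, ``Depth properties of scaled attachment random recursive trees,'' \textsl{Random Structures and Algorithms}, vol.~41, pp.~66--98. arXiv:1210.7168.

L.~Devroye and S.~Janson, 2011, ``Long and short paths in uniform random recursive dags,'' \textsl{Arkiv f\"or Matematik}, vol.~49, pp.~61--77. arXiv:0906.0152.

M.~Drmota, 2001, ``An analytic approach to the height of binary search trees,'' \textsl{Algorithmica}, vol.~29, pp.~89--119.

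R.~M.~D'Souza, P.~L.~Krapivsky, and C.~Moore, 2007, ``The power of choice in network growth,'' arXiv:0704.1882.

W.~Hoeffding, 1963, ``Probability inequalities for sums of bounded random variables,'' \textsl{Journal of the American Statistical Association}, vol.~58, pp.~13--30.

T.~Tsukiji and F.~Xhafa, 1996, ``On the depth of randomly generated circuits,'' in: \textsl{Proceedings of the Fourth European Symposium on Algorithms}.

H.~F.~Weinberger, 1982, ``Long-time behavior of a class of biological models,'' \textsl{SIAM Journal on Mathematical Analysis}, vol.~13, pp.~353--396.

N.~C.~Wormald, 1995, ``Differential equations for random processes and random graphs,'' \textsl{Annals of Applied Probability}, vol.~5, pp.~1217--1235.

\endgroup
\end{document}
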